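\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{thm-restate}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{cleveref}
\usepackage{fullpage}

\newcommand{\vin}[1]{#1^{\mathrm{in}}}
\newcommand{\vout}[1]{#1^{\mathrm{out}}}
\newcommand{\oldbound}{O(k^24^k|V| + k2^k|E|)}
\newcommand{\newbound}{O(k(|V|+|E|))}

\begin{document}
\title{A greedy algorithm for computing the width of a DAG in $k$ linear-time rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The width $k$ of a directed acyclic graph (DAG) $G=(V,E)$ is the size of a largest antichain, a set of vertices none of which reaches another. C\'aceres, Cairo, Mumey, Rizzi and Tomescu proved that such a set can be found in time $\oldbound$, which is linear for constant $k$. They later made the dependence on $k$ polynomial with a more elaborate algorithm. We give a short, self-contained proof of their first theorem, with the stronger bound $\newbound$. Our algorithm repeatedly takes a path covering the most uncovered vertices, where the path may reroute earlier paths as long as no vertex becomes uncovered. A single invariant shows both that a round takes linear time and that round $j$ exhibits an antichain of size at least $j$. Hence there are only $k$ rounds, and the last one gives a maximum antichain.
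\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a directed acyclic graph (DAG). A set of vertices is an \emph{antichain} if none of them reaches another, and the \emph{width} $k$ of $G$ is the largest size of an antichain. Dilworth~\cite{dilworth} proved that $k$ paths suffice to cover $V$. The width can be computed in polynomial time through bipartite matching~\cite{fulkerson} or minimum flow~\cite{ntafos}. In some applications, such as pan-genomics~\cite{makinen}, the graph is huge but its width is small, and one wants an algorithm that is linear for every fixed $k$.

A simple method comes within a logarithmic factor of this goal. Greedily choosing paths with the most uncovered vertices gives a cover by $O(k\log|V|)$ paths~\cite{felsner,kowaluk}. M\"akinen et~al.~\cite{makinen} then shrink this cover to a minimum one, in total time $O(k(|V|+|E|)\log|V|)$. The greedy cover can really have $\Omega(\log|V|)$ paths, even for $k=2$~\cite{coverage}.

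The first linear-time parameterized algorithm is due to C\'aceres et~al.~\cite{source}, who compute a maximum antichain in time $\oldbound$. They order antichains by domination, bound the number of undominated (\emph{frontier}) antichains by $2^k$, describe how these change when a vertex is added, and maintain a reachability structure on their union. The same authors later obtained $O(k^3|V|+|E|)$~\cite{soda} and $O(k^2|V|+|E|)$~\cite{mpc} by maintaining a minimum flow under vertex insertions. These algorithms interleave edge sparsification, a layered search with an amortized analysis, and the upkeep of paths or of links representing them.

We show that none of this machinery is needed for the theorem of~\cite{source}, because a small change makes the greedy algorithm exact.

\begin{restatable}{theorem}{maintheorem}
\label{thm:main}
A maximum antichain of a DAG $G=(V,E)$ of width $k$ can be computed in time $\newbound$, and in particular in time $\oldbound$.
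\end{restatable}

The algorithm is deterministic and is not given $k$. The only results we import are the linear-time algorithms for strongly connected components~\cite{tarjan} and topological sorting~\cite{kahn}. Even Dilworth's theorem is a by-product of the proof. To the best of our knowledge, the bound $\newbound$ has not been stated before. It improves on~\cite{mpc} for sparse graphs, while~\cite{mpc} remains faster when $|E|$ is much larger than $k|V|$. Unlike the algorithms of~\cite{source,soda,mpc}, ours needs the whole graph in advance.

\paragraph{Approach.}
The greedy algorithm fails because it cannot revise a path. We therefore store the chosen paths as a flow, and choose each new path in a residual graph. There it may walk backwards along an earlier path, provided that no vertex becomes uncovered. Our invariant is that \emph{no residual cycle passes through an uncovered vertex}. Under this invariant, the best path is found by contracting strongly connected components and computing a longest path in a DAG. The same computation gives a cut that certifies that all the paths used so far are necessary.

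The ingredients are classical. The network is that of Ntafos and Hakimi~\cite{ntafos}, and the correspondence between its one-way cuts and antichains (\Cref{lem:cut}) is well known, see e.g.~\cite{mohring,mpc}. \Cref{lem:invariant} adapts the potential argument for successive shortest paths~\cite{edmondskarp,tomizawa}. Closest in spirit is Frank's proof of the Greene--Kleitman theorems~\cite{frank}, which reads antichains off the potentials of a minimum cost flow. Related reductions to minimum cost flow appear in~\cite[Chapter~14]{schrijver} and~\cite{koganparter,coverage}, and He et~al.~\cite{he} solve one by successive shortest paths on the transitive closure. When one maximizes the coverage of a given number of paths in this way, an augmentation may give up covered vertices. We forbid this, so that all weights are $0$ or $1$ and no theory of minimum cost flows is required.

\Cref{sec:residual} defines the residual graph and extracts antichains from it. \Cref{sec:maintaining} maintains the invariant, and \Cref{sec:algorithm} proves \Cref{thm:main}.

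\paragraph{Notation and preliminaries.}
We assume $V\neq\emptyset$. Walks, paths and cycles are directed, and a path repeats no vertex. A vertex $u$ \emph{reaches} $v$ if there is a path, possibly without edges, from $u$ to $v$.

The \emph{network} $N$ of $G$ has nodes $s$ and $t$, and two nodes $\vin{v},\vout{v}$ for each $v\in V$. Its arcs are
\[
(s,\vin{v}),\ (\vin{v},\vout{v}),\ (\vout{v},t)\quad\text{for } v\in V,
\qquad\text{and}\qquad
(\vout{u},\vin{v})\quad\text{for }(u,v)\in E.
\]
Thus $N$ is acyclic and has size $O(|V|+|E|)$. The \emph{demand} $d(e)$ is $1$ for the arcs $e=(\vin{v},\vout{v})$, and $0$ for all other arcs.

A \emph{flow} $f$ assigns a non-negative integer to each arc of $N$, so that inflow equals outflow at all nodes except $s$ and $t$. It need not meet the demands. Its \emph{size} $|f|$ is the outflow of $s$, and it \emph{covers} $v\in V$ if $f(\vin{v},\vout{v})\ge1$. Since $N$ is acyclic, every arc with positive flow extends to an $s$--$t$ path of such arcs. Subtracting these paths one at a time writes $f$ as a sum of $|f|$ paths from $s$ to $t$. Each of them corresponds to a path of $G$, and so meets an antichain in at most one vertex. Therefore,
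\begin{equation}
\label{eq:weak}
k\le |f|\quad\text{for every flow $f$ covering all of $V$.}
\end{equation}

\section{Residual graphs and antichains}
\label{sec:residual}

The following graph records where flow may be added or removed, and which steps cover a new vertex.

\begin{definition}[Residual graph]
The \emph{residual graph} $R(f)$ of a flow $f$ has the same nodes as $N$. For each arc $e=(x,y)$ of $N$ it contains
\begin{itemize}
\item the \emph{forward} arc $(x,y)$, of weight $1$ if $f(e)<d(e)$ and of weight $0$ otherwise;
\item the \emph{backward} arc $(y,x)$, of weight $0$, provided that $f(e)>d(e)$.
\end{itemize}
We denote these weights by $\omega_f$.
\end{definition}

So the arcs of weight $1$ are exactly the arcs $(\vin{v},\vout{v})$ with $v$ uncovered. To \emph{augment} $f$ along an $s$--$t$ path of $R(f)$, we add one unit to each arc of $N$ that the path uses forwards, and subtract one unit from each arc that it uses backwards. The result is a flow of size $|f|+1$. Covered vertices stay covered, since we subtract only where $f(e)>d(e)$.

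For a set $S$ of nodes, let
\[
A(S):=\{v\in V : \vin{v}\in S,\ \vout{v}\notin S\}.
\]

\begin{lemma}
\label{lem:cut}
Let $f$ be a flow, and let $S$ be a set of nodes with $s\in S$ and $t\notin S$. If no arc of $R(f)$ enters $S$, then $A(S)$ is an antichain of size at least $|f|$.
\end{lemma}
\begin{proof}
Suppose that $u$ reaches $v$, for distinct $u,v\in A(S)$. Then forward arcs lead from $\vout{u}\notin S$ to $\vin{v}\in S$, and one of them enters $S$, a contradiction. So $A(S)$ is an antichain.

Every arc $e$ of $N$ leaving $S$ has $f(e)\le d(e)$, as otherwise its backward arc would enter $S$. Each of the $|f|$ paths making up $f$ leaves $S$, and hence
\[
|f|\le\sum_{e\text{ leaves }S}f(e)\le\sum_{e\text{ leaves }S}d(e)=|A(S)|,
\]
where the sums range over arcs of $N$.
\qed\end{proof}

\section{Maintaining a graded flow}
\label{sec:maintaining}

We want to augment along a \emph{heaviest} $s$--$t$ path of $R(f)$, that is, one of maximum weight. Although $R(f)$ can have cycles, our invariant makes them harmless.

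\begin{definition}[Graded flow, levels]
A flow $f$ is \emph{graded} if every cycle of $R(f)$ has weight $0$. In this case, the \emph{level} $\ell(x)$ of a node $x$ is the maximum weight of a walk from $s$ to $x$ in $R(f)$.
\end{definition}

Every node is reachable from $s$ by forward arcs, and deleting a cycle from a walk does not change its weight. Thus each level is a non-negative integer attained by a path, and $\ell(s)=0$. Extending a walk by one arc shows that
\begin{equation}
\label{eq:levels}
\ell(y)\ge \ell(x)+\omega_f(x,y)\quad\text{for every arc $(x,y)$ of $R(f)$.}
\end{equation}
Call an arc \emph{tight} if equality holds. By summing~\eqref{eq:levels} along an $s$--$t$ path, we see that the path is heaviest (has weight $\ell(t)$) if and only if all its arcs are tight.

The key fact is that the \emph{old} levels still satisfy~\eqref{eq:levels} after the augmentation.

\begin{lemma}
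\label{lem:invariant}
Let $f$ be a graded flow with levels $\ell$, and let $f'$ be obtained by augmenting $f$ along a heaviest $s$--$t$ path $P$ of $R(f)$. Then $\ell(y)\ge\ell(x)+\omega_{f'}(x,y)$ for every arc $(x,y)$ of $R(f')$. Consequently, $f'$ is graded.
\end{lemma}
\begin{proof}
If $(x,y)$ is also an arc of $R(f)$, then its weight has not increased, because covered vertices stay covered. So~\eqref{eq:levels} gives the inequality.

Otherwise, $(x,y)$ is the backward arc of an arc $e=(y,x)$ of $N$ with $f(e)\le d(e)<f'(e)$. This forces $P$ to use $e$ forwards, with $f(e)=d(e)$. Thus $e$ is a tight arc of weight $0$ in $R(f)$, and so $\ell(x)=\ell(y)$. As backward arcs have weight $0$, the inequality holds again.

Summing the inequalities around a cycle of $R(f')$ shows that its weight is at most $0$, and thus equal to $0$.
\qed\end{proof}

The invariant also makes $P$ easy to find.

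\begin{lemma}
\label{lem:time}
Given a graded flow $f$, its levels and a heaviest $s$--$t$ path of $R(f)$ can be computed in time $O(|V|+|E|)$.
\end{lemma}
\begin{proof}
Build $R(f)$ and compute its strongly connected components. An arc inside a component lies on a cycle and so has weight $0$. Hence all nodes of a component have the same level. Process the components in topological order. The first one contains $s$ and has level $0$. The level of any later one is the maximum of $\ell(x)+\omega_f(x,y)$ over the arcs $(x,y)$ entering it. Finally, a search from $s$ along tight arcs finds a heaviest $s$--$t$ path. Each of these steps takes linear time.
\qed\end{proof}

\section{An algorithm with $k$ linear-time rounds}
\label{sec:algorithm}

\Cref{alg:greedy} starts from the zero flow and augments along heaviest paths until every vertex is covered.

\begin{algorithm}[t]
\DontPrintSemicolon
$f\gets 0$\;
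\While{some vertex is not covered by $f$}{
  compute the levels $\ell$ and a heaviest $s$--$t$ path $P$ of $R(f)$\tcp*[r]{\Cref{lem:time}}
  $A\gets\{v\in V:\ell(\vin{v})=0<\ell(\vout{v})\}$\;
  augment $f$ along $P$\;
}
\Return $A$\;
\caption{\label{alg:greedy}The algorithm of \Cref{thm:main}. A \emph{round} is one iteration of the loop and takes $O(|V|+|E|)$ time. After round $j$, the flow $f$ is graded and has size $j$, and $A$ is an antichain of size at least $j$.}
\end{algorithm}

\maintheorem*

\begin{proof}
The zero flow is graded, since its residual graph has only the arcs of the acyclic network $N$. By \Cref{lem:invariant} the flow stays graded throughout \Cref{alg:greedy}, and by \Cref{lem:time} each round takes $O(|V|+|E|)$ time.

Consider round $j$. Let $\ell$ and $A_j$ be the levels and the set computed in it, and let $f'$ be the resulting flow, of size $j$. Put $S=\{x:\ell(x)=0\}$, so that $A_j=A(S)$ and $s\in S$. Some vertex $v$ is uncovered when the round starts, so the path $s,\vin{v},\vout{v},t$ has weight $1$, and $t\notin S$. By \Cref{lem:invariant}, $\ell$ does not decrease along any arc of $R(f')$, so no such arc enters $S$. \Cref{lem:cut}, applied to $f'$, shows that $A_j$ is an antichain and that
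\[
j\le|A_j|\le k.
\]
The algorithm therefore stops after some number $r\le k$ of rounds, within the claimed time. The final flow has size $r$ and covers $V$, so~\eqref{eq:weak} gives $k\le r\le|A_r|\le k$. Hence $r=k$, and the returned antichain $A_r$ is maximum.
\qed\end{proof}

As an example, take the DAG with edges $(v_1,v_3)$, $(v_2,v_3)$ and $(v_1,v_4)$, and suppose that the first round covers $v_1$ and $v_3$. The ordinary greedy algorithm would need two more paths. Our second round instead takes
\[
s,\ \vin{v_2},\ \vout{v_2},\ \vin{v_3},\ \vout{v_1},\ \vin{v_4},\ \vout{v_4},\ t,
\]
which uses $(\vout{v_1},\vin{v_3})$ backwards and leaves the two paths $v_1v_4$ and $v_2v_3$. The nodes of level $0$ in this round are $s$, $\vin{v_1}$ and $\vin{v_2}$, so the output is $\{v_1,v_2\}$.

We close with three by-products. The last two recover further guarantees given in~\cite{source}.

\begin{remark}
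The final flow decomposes into $k$ paths covering $V$. This proves Dilworth's theorem, and gives a minimum path cover in time $\newbound$.
\end{remark}

\begin{remark}
A full run has exactly $k$ rounds. Given an integer $w\ge1$, we can thus decide whether $k\le w$ by running at most $w$ rounds and checking whether $V$ is covered. This takes $O(\min(w,k)(|V|+|E|))$ time.
\end{remark}

\begin{remark}
One more search finds the \emph{right-most} maximum antichain, the one whose vertices are all reached from every maximum antichain. Let $f$ be the final flow, let $T$ be the set of nodes reachable from $t$ in $R(f)$, and let $S$ be its complement. We claim that $A(S)$ is this antichain.

For any maximum antichain $B$, let $T_B$ be the set of nodes reachable in $N$ from $\{\vout{b}:b\in B\}$. It contains $t$ but not $s$, and no arc of $N$ leaves it, so exactly $k$ units of flow enter it. The $k$ arcs $(\vin{b},\vout{b})$ enter $T_B$ and carry at least one unit each. Thus they carry exactly one unit each, and all other entering arcs carry none. It follows that no arc of $R(f)$ leaves $T_B$, and so $T\subseteq T_B$. In particular $s\in S$, and $A(S)$ is a maximum antichain by \Cref{lem:cut}. Every $v\in A(S)$ has $\vout{v}\in T_B$, and is therefore reached from $B$.
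\end{remark}

\begin{thebibliography}{10}

\bibitem{source}
C\'aceres, M., Cairo, M., Mumey, B., Rizzi, R., Tomescu, A.I.: A linear-time parameterized algorithm for computing the width of a DAG. In: WG 2021. arXiv:2007.07575

\bibitem{mpc}
C\'aceres, M., Cairo, M., Mumey, B., Rizzi, R., Tomescu, A.I.: Minimum path cover in parameterized linear time. arXiv:2211.09659 (2022)

\bibitem{soda}
C\'aceres, M., Cairo, M., Mumey, B., Rizzi, R., Tomescu, A.I.: Sparsifying, shrinking and splicing for minimum path cover in parameterized linear time. In: SODA 2022. pp. 359--376

\bibitem{coverage}
C\'aceres, M., Grigorjew, A., Jiamjitrak, W.P., Tomescu, A.I.: Maximum coverage $k$-antichains and chains: A greedy approach. In: ESA 2026. LIPIcs, vol.~388, article 108. arXiv:2502.06459

\bibitem{dilworth}
Dilworth, R.P.: A decomposition theorem for partially ordered sets. Annals of Mathematics \textbf{51}(1), 161--166 (1950)

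\bibitem{edmondskarp}
Edmonds, J., Karp, R.M.: Theoretical improvements in algorithmic efficiency for network flow problems. Journal of the ACM \textbf{19}(2), 248--264 (1972)

\bibitem{felsner}
Felsner, S., Raghavan, V., Spinrad, J.: Recognition algorithms for orders of small width and graphs of small Dilworth number. Order \textbf{20}(4), 351--364 (2003)

\bibitem{frank}
Frank, A.: On chain and antichain families of a partially ordered set. Journal of Combinatorial Theory, Series B \textbf{29}(2), 176--184 (1980)

\bibitem{fulkerson}
Fulkerson, D.R.: Note on Dilworth's decomposition theorem for partially ordered sets. Proceedings of the American Mathematical Society \textbf{7}, 701--702 (1956)

\bibitem{he}
He, Q., Guan, N., Zhao, S., Lv, M.: Multi-path bound for DAG tasks. arXiv:2310.15471 (2023)

\bibitem{kahn}
Kahn, A.B.: Topological sorting of large networks. Communications of the ACM \textbf{5}(11), 558--562 (1962)

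\bibitem{koganparter}
Kogan, S., Parter, M.: Beating matrix multiplication for $n^{1/3}$-directed shortcuts. In: ICALP 2022

\bibitem{kowaluk}
Kowaluk, M., Lingas, A., Nowak, J.: A path cover technique for LCAs in DAGs. In: SWAT 2008

\bibitem{makinen}
M\"akinen, V., Tomescu, A.I., Kuosmanen, A., Paavilainen, T., Gagie, T., Chikhi, R.: Sparse dynamic programming on DAGs with small width. ACM Transactions on Algorithms \textbf{15}(2), 1--21 (2019)

\bibitem{mohring}
M\"ohring, R.H.: Algorithmic aspects of comparability graphs and interval graphs. In: Graphs and Order, pp. 41--101. Springer (1985)

\bibitem{ntafos}
Ntafos, S.C., Hakimi, S.L.: On path cover problems in digraphs and applications to program testing. IEEE Transactions on Software Engineering \textbf{5}(5), 520--529 (1979)

\bibitem{schrijver}
Schrijver, A.: Combinatorial Optimization: Polyhedra and Efficiency. Springer (2003)

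\bibitem{tarjan}
Tarjan, R.E.: Depth-first search and linear graph algorithms. SIAM Journal on Computing \textbf{1}(2), 146--160 (1972)

\bibitem{tomizawa}
Tomizawa, N.: On some techniques useful for solution of transportation network problems. Networks \textbf{1}(2), 173--194 (1971)

\end{thebibliography}

\end{document}
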